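# REMOVABLE SINGULARITIES OF INTEGRABLE CR FUNCTIONS WITHOUT MINIMALITY

Claude

*Autonomous unpublished manuscript*

Holomorphic functions extend across closed sets whose Hausdorff measure in real codimension two vanishes [Sh]. For integrable CR functions in higher codimension, the analogous statement has been known only under a hypothesis on the CR orbits of the complement of the singularity. We show that this hypothesis is superfluous. We also remove a class of sets of positive measure.

Let $M$ be a locally embeddable CR manifold of CR dimension $m\ge1$ and dimension $d=2m+n$. Locally, $M$ is a generic submanifold of $\mathbb C^N$, $N=m+n$. A closed set $E\subset M$ is *$L^1$-removable* if every $f\in L^1_{loc}(M)$ which is CR on $M\setminus E$ is CR on $M$. Such a set is $L^p$-removable for all $p\geq 1$. We write $H^k$ for Hausdorff measure and fix $0<\alpha<1$.

**Theorem 1.** *Let $M$ be of class $\mathcal C^{3,\alpha}$. Every closed set $E\subset M$ with $H^{d-2}(E)=0$ is $L^1$-removable.*

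A manifold is *globally minimal* if it is a single CR orbit. A set is *purely $k$-unrectifiable* if it meets every $k$-dimensional $\mathcal C^1$ submanifold in an $H^k$-null set.

**Theorem 2.** *Let $M\subset\mathbb C^N$ be generic, of class $\mathcal C^{2,\alpha}$, with $n\ge1$. Let $E\subset M$ be closed, and let $M$ and $M\setminus E$ be globally minimal. If $E$ has $\sigma$-finite $H^{d-2}$-measure and is purely $(d-2)$-unrectifiable, then $E$ is $L^1$-removable.*

*a. Earlier work.* Merker and Porten [MP1, Theorem 2] removed sets of locally finite $H^{d-3}$-measure when $M$ is $\mathcal C^{2,\alpha}$ and both $M$ and $M\setminus E$ are globally minimal. In [MP2] they reached the condition $H^{d-2}(E)=0$ under the same assumptions. They also treated $\mathcal C^3$ manifolds, provided $\mathcal O\setminus E$ is globally minimal for almost every orbit $\mathcal O$. For hypersurfaces see [CS], for wedge removability [DS], [MP3], and for a survey [MP4].

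Theorem 1 suppresses all assumptions on orbits. Theorem 2 keeps the setting of [MP1], and contains the globally minimal case of [MP2].

*b. Sharpness.* The function $1/w_1$, where $w_1$ is a complex tangential coordinate, shows that $H^{d-2}(E)=0$ cannot be weakened to local finiteness. The measure $w^{-1}\otimes\delta_0$ on $\mathbb C\times\mathbb R$ shows that $L^1$ cannot be replaced by the space of measures.

Theorem 2 needs some minimality. Indeed, place a four-corner Cantor set $E$ in $\mathbb R\times\mathbb R\subset\mathbb C\times\mathbb R$ so that it projects onto an interval $J$ of the second factor. With $u(x)=\min\{u:(u,x)\in E\}$, the function $1_J(x)/(w-u(x))$ is locally integrable and CR off $E$, but is not CR.

**Example.** Let $n\ge2$, and let $\chi\in\mathcal C^\infty(\mathbb C)$ be real, equal to $0$ for $|w|\le1$ and to $1$ for $|w|\ge2$. The manifold
$$\operatorname{Im}z_j=\chi(w)(\operatorname{Re}w)^{j+1},\qquad j=1,\dots,n,$$
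is globally minimal. Take $E=\{|w|=1\}\times C$, where $C\subset\mathbb R^n$ is compact and $H^{n-1}(C)=0$. Each disc $\{|w|<1\}\times\{c\}$, $c\in C$, is an orbit of $M\setminus E$. The union of these discs can have Hausdorff dimension $d-1$, so it cannot be absorbed into the singularity in order to apply [MP2]. Theorem 1 removes $E$.

*c. The strategy.* We take the outer frame of the proof from Jöricke [Jo] and [MP1]. It consists of the reduction to orbits, the choice of a point where the singularity lies behind a wall, the deformation of $M$ into wedges, and a final Hardy space argument.

The new difficulty is that the small orbits of $M\setminus E$ may block isotopies of analytic discs. They do not block the flow of a complex tangential vector field, since a trajectory can enter them only through $E$. But this flow does not preserve boundaries of analytic discs. We therefore prove a continuity principle for non-analytic isotopies (Proposition 3.1).

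Chirka [Ch] proved such a principle for a single non-analytic disc in $\mathbb C^2$, and Rosay [Ro] showed that it fails in higher dimension. Ours uses almost every curve of a foliation. The curves are joined by a set shaped as in the cross theorem of Siciak and Zahariuta (see [JP]). To make this set stable under perturbation, we select the curves by the variational problem of Alt and Caffarelli [AC], in the thin form studied in [CRS].

*Remark.* The extra smoothness in Theorem 1 serves only to make complex tangential flows $\mathcal C^{2,\alpha}$. We do not know whether Theorem 1 holds for all $\mathcal C^{2,\alpha}$ or $\mathcal C^3$ manifolds.

Section 1 lists the results we quote. Sections 2 and 3 establish the continuity principle. Section 4 removes a point behind a wall, and Section 5 proves the theorems. Section 6 treats hypoanalytic structures.

## 1. Preliminaries

We write $\Delta$ for the unit disc and $b\Delta$ for its boundary. A function $f\in L^1_{loc}(M)$ is CR exactly when its product with the holomorphic volume form of $\mathbb C^N$ is a closed current on $M$.

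**1.1. Riemann domains.** The envelope of holomorphy of a domain in $\mathbb C^N$ is a Stein Riemann domain. On such a domain $\mathcal X\neq\mathbb C^N$, let $\varrho$ be the radius of the largest schlicht ball about a point. Then $-\log\varrho$ is continuous and plurisubharmonic (psh). Moreover $\varrho$ has no local minimum, since it decreases along some radius of each maximal ball. If $\mathcal X=\mathbb C^N$, all lifting statements below are trivial.

We use two elementary facts.

- Consider a continuous family of paths in $\mathbb C^N$ which start in a fixed schlicht ball of $\mathcal X$. The parameters for which the path lifts to $\mathcal X$ form an open set, and the lifts are continuous there.
- Let $\hat u$ be a continuous lift of a map $u$, and let $u'$ be continuous with $|u'-u|<\varrho\circ\hat u$. Then $u'$ has a continuous *nearby lift*, taken in the balls about $\hat u$.

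**1.2. Bishop discs** ([Tu]; [MP4, Part IV]). Let $M$ be given by
$$\operatorname{Im}z=h(w,\operatorname{Re}z),\qquad (w,z)\in\mathbb C^m\times\mathbb C^n,\tag{1}$$
where $h$ is $\mathcal C^{2,\alpha}$ and $h$, $dh$ are small. For small $c\ge0$ and $p\in M$ near $0$, there is a unique small analytic disc $A_{c,p}$ attached to $M$ with $A_{c,p}(1)=p$ and $w$-component $w(p)+(ic(1-\zeta),0,\dots,0)$. It is $\mathcal C^{2,\beta}$ in $(c,p,\zeta)$, $\zeta\in\overline\Delta$, for every $\beta<\alpha$. The bounds are uniform under small $\mathcal C^{2,\alpha}$ perturbations of $h$.

**1.3. Deformation** ([MP1, Proposition 1.16]). Let $M$ be generic and $\mathcal C^{2,\alpha}$, and let $\Omega\subset M$ be open and globally minimal. Let $f\in L^1_{loc}(M)$ be CR on $\Omega$, and let $U\subset\Omega$ be open and relatively compact in $M$. Then, for some $\alpha'\in(0,\alpha)$, there are arbitrarily $\mathcal C^{2,\alpha'}$-small deformations $M'$ of $M$ which fix $M\setminus U$, and functions $f'\in L^1_{loc}(M')$ such that:

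- $f'$ is holomorphic near the deformed copy of $U$;
- $f'=f$ off $U$, and $f'$ is arbitrarily close to $f$ in $L^1(U)$.

**1.4. Orbits** ([Su]; [MP1, Section 1]). Fix a local frame of $T^cM$, and let the orbit of $p$ have dimension $e$. Then some composition of flows of the frame, starting and ending at $p$, has rank $e$ with respect to the time variables. This gives coordinates $(s,t)\in\mathbb R^e\times\mathbb R^{d-e}$ near $p$, as smooth as the flows, in which each plaque $\{t=const\}$ lies in one orbit. In particular the dimension of orbits is lower semicontinuous.

We also use Bony's theorem [Bo]. A closed set is invariant under the flow of a Lipschitz field if that field is tangent, at the contact points, to all spheres touching the set from outside.

**1.5. Measure theory** ([Ma]). If $H^k(E)=0$, then $H^{k+1}(E\times\mathbb R)=0$, and $E$ meets almost every fiber of a Lipschitz map to $\mathbb R^l$, $l\le k$, in an $H^{k-l}$-null set.

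Call a Borel set *$k$-irregular* if it has $\sigma$-finite $H^k$-measure and is purely $k$-unrectifiable. By the Besicovitch–Federer theorem [Ma, 18.1], almost every linear projection of such a set to $\mathbb R^k$ is null.

If $E$ is $k$-irregular, then $\mathbb R\times E$ is $(k+1)$-irregular. To see this, let $\Gamma$ be a $\mathcal C^1$ manifold of dimension $k+1$. Where the first coordinate is a submersion on $\Gamma$, apply Fubini's theorem. Elsewhere $\Gamma$ projects immersively to the second factor, and we use $H^{k+1}(E)=0$.

**1.6. Almost holomorphic extension.** For a function $u$ of $x\in\mathbb R^k$, put
$$u^\sharp(x+iy)=2u(x)-\tfrac{1-i}2\,u(x+y)-\tfrac{1+i}2\,u(x-y).$$
This extends $u$, and $\operatorname{Lip}u^\sharp\le4\operatorname{Lip}u$. For polynomials of degree at most $2$ it is the holomorphic extension. Hence, if $T_{x_0}u$ is the Taylor polynomial of order two at a real point $x_0$,
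$$|u^\sharp(Z)-T_{x_0}u(Z)|\le C\|u\|_{\mathcal C^{2,\beta}}|Z-x_0|^{2+\beta}.\tag{2}$$

## 2. A Hölder continuous barrier

In this section $N\ge2$, constants depend only on $N$, and $|\cdot|$ also denotes Lebesgue measure in $\mathbb R^N=\mathbb R^N\times\{0\}\subset\mathbb R^{N+1}$. Let $B_1$ be the unit ball of $\mathbb R^N$.

**Lemma 2.1.** *For every compact $Y\subset B_1$ there are a compact $F\subset Y$ and a function $g:\mathbb R^{N+1}\to[0,1]$, even in the last variable, such that:*

1) *$\{g=0\}=F$, and $g$ is harmonic off $F$;*

2) *$g$ is Hölder continuous of exponent $1/2$, with constant $C$;*

3) *$g(x)\ge1/2$ for $|x|\ge2$, and $g(x)\le C|B_1\setminus Y|^{1/(2N)}$ for $|x|\le1/2$, where $x\in\mathbb R^N$.*

*Proof.* Let $\Lambda=\Lambda(N)$ be a large constant, fixed below. Minimize
$$J(g)=\int_{\mathbb R^{N+1}}|\nabla g|^2+\Lambda\,|\{x\in Y:g(x)>0\}|$$
over $1-g\in\dot H^1(\mathbb R^{N+1})$. A minimizer exists by compactness of the trace and Fatou's lemma. By truncation, $0\le g\le1$.

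Let $I(r)$ be the Dirichlet integral of $g$ on a ball of radius $r$ with any fixed center. If $\tilde g$ is the harmonic replacement of $g$ in that ball, minimality gives $\int|\nabla(g-\tilde g)|^2\le C\Lambda r^N$. Hence
$$I(\nu r)\le2\nu^{N+1}I(r)+C\Lambda r^N,\qquad 0<\nu<1 .$$
Also $I(r)\le J(1)\le C\Lambda$. Iteration gives $I(r)\le C\Lambda r^N$, and Morrey's lemma gives 2).

Put $F=Y\cap\{g=0\}$. The second term of $J$ does not increase when $g$ is decreased, or is modified off $F$. So $g$ is subharmonic, and is harmonic off $F$. It tends to $1$ at infinity. By the maximum principle, $g$ is even, $g>0$ off $F$, and $g(x)\ge1-|x|^{1-N}$. Only the upper bound in 3) remains.

Fix $x\in\mathbb R^N$ with $|x|\le1/2$. Let $B(r)$ be the ball about $x$ in $\mathbb R^{N+1}$, and put $g^*(r)=\sup_{B(r)}g$. Suppose that
$$r\le1/2,\qquad g^*(r)\le2\sqrt r,\qquad r^N\ge\Lambda|B_1\setminus Y|.$$
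Compare $g$ with $\chi g$, where the cutoff $\chi$ vanishes on $B(r/2)$ and equals $1$ off $B(3r/4)$. Caccioppoli's inequality gives
$$\Lambda\,|(Y\setminus F)\cap B(r/2)|\le Cg^*(r)^2r^{N-1}\le Cr^N .$$
Thus the set $W=(\mathbb R^N\setminus F)\cap B(r/2)$ has measure at most $Cr^N/\Lambda$.

Let $P_s$ be the Poisson kernel of the half-space. The maximum principle in the two halves of $B(r/2)$ gives
$$g(\cdot,s)\le g^*(r)\bigl(C|s|/r+P_{|s|}*1_W\bigr)\quad\text{on }B(r/4).$$
For $\nu\le1/8$, the submean inequality on balls of radius $\nu r$ now yields
$$g^*(\nu r)\le C\bigl(\nu+\nu^{-N}\Lambda^{-1}\bigr)g^*(r).$$
Here $C$ does not depend on $\Lambda$. Fix $\nu$, and then $\Lambda$, so that the factor is at most $\sqrt\nu$. Then $g^*(\nu r)\le2\sqrt{\nu r}$.

Start from $r=1/2$ and iterate until $r^N<\Lambda|B_1\setminus Y|$. This gives $g(x)\le2(\Lambda|B_1\setminus Y|)^{1/(2N)}$. $\square$

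Let $D=\{\lambda=x+iy\in\mathbb C^N:|x|\le2,\ |y|\le2\}$.

**Lemma 2.2.** *Let $O\subset B_1$ have full measure and let $\vartheta>0$. There is a function $V$ on $D$ such that:*

(i) *$V$ is Hölder continuous of exponent $1/2$, with constant $C$;*

(ii) *$V\ge2|y|$ on $D$, $V\ge4$ on $\partial D$, and $\{V=0\}\subset O$;*

(iii) *$V\le\vartheta+C|y|$ for $|x|\le1/4$;*

(iv) *if $\lambda_0$ is interior to $D$, $V(\lambda_0)>0$, and $u$ is pluriharmonic near $\lambda_0$, then $V-u$ does not have a strict local minimum at $\lambda_0$.*

*Proof.* Apply Lemma 2.1 to a compact $Y\subset O$ so large that $g\le\vartheta/32$ for $|x|\le1/2$. Put
$$V_0(x+iy)=\frac1\pi\int_{\mathbb R}\frac{g(x+sy)}{1+s^2}\,ds,\qquad V=32V_0-2|y| .$$
Property (i) follows from 2). For (iii), split the integral at $|sy|=1/4$.

The set $\{s:|x+sy|<2\}$ is an interval of length at most $4/|y|$. Therefore $V_0\ge\pi^{-1}\arctan(|y|/2)\ge|y|/8$ on $D$. If $|x|=2$, this interval lies on one side of $0$, so $V_0\ge1/4$. This proves (ii).

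For (iv), write $\lambda_0=x_0+iy_0$. If $y_0\neq0$, then $\zeta\mapsto V(x_0+\zeta y_0)$ is harmonic near $\zeta=i$, and (iv) follows.

If $y_0=0$, then $g$ is harmonic and even near $x_0$, so its normal derivative vanishes there. For a unit vector $e$,
$$\lim_{r\downarrow0}\frac{V_0(x_0\pm ire)-V_0(x_0)}r=\frac1\pi\int_0^\infty\frac{g(x_0+se)+g(x_0-se)-2g(x_0)}{s^2}\,ds .$$
By Poisson's formula, the average of the right side over $e$ is a multiple of that normal derivative. So the limit is $\le0$ for some $e$. For this $e$ and small $r>0$, we have $V(x_0\pm ire)\le V(x_0)-r$ for both signs. Since $u$ is smooth, (iv) follows. $\square$

## 3. A continuity principle for non-analytic isotopies

Let $S=\{\xi=\theta+ib\in\mathbb C/2\pi\mathbb Z:0\le b\le1\}$. Points of $S\times D$ are written $Z=(\xi,\lambda)$, so that $\operatorname{Im}Z=(b,y)$. Let $\mathcal X$ be a Stein Riemann domain over $\mathbb C^N$, and let $\mathbf B\subset\mathcal X$ be a schlicht ball, identified with its projection. All lifts of paths start in $\mathbf B$.

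**Proposition 3.1.** *Given $N\ge2$ and $0<\beta<1$, there are $\delta,c_0>0$ with the following property. Let $\Psi_t:S\times D\to\mathbb C^N$, $0\le t\le1$, be continuous in $(t,Z)$, and assume:*

(H1) *The maps $\lambda\mapsto\Psi_t(\xi,\lambda)-\lambda$ are $\frac12$-Lipschitz.*

(H2) *For each $a\in S\times D$ with $0<b_a\le1/2$ and $|y_a|\le b_a$, there are holomorphic maps $H_{t,a}$ on $\{|Z-a|<b_a/2\}$ such that $H_{t,a}(a)=\Psi_t(a)$, and $|H_{t,a}-\Psi_t|\le\delta b_a^{2+\beta}$ where both are defined. The paths $t\mapsto H_{t,a}(Z)$ are equicontinuous.*

(H3) *$\Psi_t(Z)\in\mathbf B$ if $t=0$ or $b\ge1/2$.*

(H4) *For almost every $x\in B_1$, the path $t\mapsto\Psi_t(\theta,x)$ lifts for every real $\theta$.*

*Then, for $b>0$ and real $x$ with $|x|\le1/8$, the path $t\mapsto\Psi_t(\xi,x)$ lifts, and $\varrho\ge c_0b$ along the lift.*

*Proof.* Constants now depend on $N$ and $\beta$. Let $O$ be the set of $x$ in (H4), fix $\vartheta>0$, and take $V$ from Lemma 2.2. With $\kappa=\beta/2$, put
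$$\psi(Z)=b+\tfrac14|\operatorname{Im}Z|^{1+\kappa},\qquad K=\{Z\in S\times D:V(\lambda)\le\psi(Z)\}.$$
On $S\times D$ we have $\psi\le b+\frac12(b+|y|)$. By (ii), it follows that $|y|\le b$ and $V\le2b$ on $K$. By (i) and (ii), $\lambda$ stays on $K$ at a distance from $\partial D$ bounded below by a constant.

Let $K_0$ be the compact part of $K$ where $b=0$ or $b\ge1/2$. By (H3), (H4) and (ii), the paths $\Psi_t(Z)$, $Z\in K_0$, lift. By compactness, $\varrho\ge\varrho_0$ along these lifts for some $\varrho_0>0$. We shall prove that the paths lift for all $Z\in K$.

*Step one: local models.* For $a\in K\setminus K_0$, put $\mu=\frac\kappa{32}b_a^{\kappa-1}$ and
$$P_a(Z)=\psi(a)-i\nabla\psi(a)\cdot(Z-a)-\mu\,(Z-a)\cdot(Z-a).$$
Here the gradient is taken in $\operatorname{Im}Z$, and the dot is complex bilinear. For $|Z-a|\le b_a/2$, the Hessian of $\psi$ in $\operatorname{Im}Z$ is at least $4\mu$. Since $2|\operatorname{Im}u|^2=|u|^2-\operatorname{Re}(u\cdot u)$, we get there
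$$\psi(Z)\ge\operatorname{Re}P_a(Z)+\mu|Z-a|^2.\tag{3}$$

Let $B_a=\{|Z-a|\le c_1b_a\}$. We fix $c_1<1/2$ so small that, on $B_a$, we have $\operatorname{Re}P_a>0$ and $\partial_\xi P_a\ne0$, and $\lambda$ stays a fixed distance from $\partial D$. Set
$$\Sigma_a=\{Z\in B_a:V(\lambda)\le\operatorname{Re}P_a(Z)\}.$$
This compact set contains $a$.

**Lemma 3.2.** *If $u$ is continuous and psh near $\Sigma_a$, its maximum on $\Sigma_a$ is attained on $\Sigma_a\cap\partial B_a$.*

*Proof.* Suppose not. After regularizing and adding a small multiple of $|Z-a|^2$, we obtain a smooth strictly psh function whose maximum on $\Sigma_a$ is attained at a point $Z_0=(\xi_0,\lambda_0)$ interior to $B_a$. Its Levi polynomial $\Pi$ is holomorphic and satisfies $\Pi(Z_0)=0$ and $\operatorname{Re}\Pi<0$ on $\Sigma_a\setminus\{Z_0\}$ near $Z_0$.

On the line $\lambda=\lambda_0$, the set $\Sigma_a$ is given by $\operatorname{Re}P_a\ge V(\lambda_0)$, and has smooth boundary. The harmonic function $\operatorname{Re}\Pi$ has a strict local maximum on it at $\xi_0$. Hence $\xi_0$ is a boundary point, so $V(\lambda_0)=\operatorname{Re}P_a(Z_0)>0$. By Hopf's lemma, $\partial_\xi\Pi(Z_0)\ne0$.

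Thus $\{\Pi=0\}$ is locally a holomorphic graph $\xi=\xi(\lambda)$, which meets $\Sigma_a$ only at $Z_0$. Then $V(\lambda)-\operatorname{Re}P_a(\xi(\lambda),\lambda)$ has a strict local minimum at $\lambda_0$. This contradicts (iv). $\square$

*Step two: the boundaries of the models lie inside $K$.* Let $Z=(\xi,\lambda)\in B_a$. If $\delta$ is small, then (H1), (H2) and the contraction principle give points $Z_t=(\xi,\lambda_t)$, continuous in $t$, with
$$H_{t,a}(Z)=\Psi_t(Z_t),\qquad|\lambda_t-\lambda|\le2\delta b_a^{2+\beta}.$$
In particular $H_{0,a}(Z)\in\mathbf B$. If $Z\in\Sigma_a\cap\partial B_a$, then (3) and (i) give
$$V(\lambda_t)-\psi(Z_t)\le\Bigl(C\sqrt\delta-\frac{\kappa c_1^2}{32}\Bigr)b_a^{1+\kappa}.$$
We fix $\delta$ so that the right side is negative. Then $Z_t$ is interior to $K$ for all $t$. This is where the exponent $1/2$ is needed.

*Step three: continuation in $t$.* Suppose that all the paths
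$$t\mapsto\Psi_t(Z)\quad(Z\in K),\qquad t\mapsto H_{t,a}(Z)\quad(a\in K\setminus K_0,\ Z\in\Sigma_a)$$
lift on $[0,t_1]$. This is true for $t_1=0$. Denote the lifts by hats. By 1.1, $\hat H_{t,a}$ is defined and holomorphic near $\Sigma_a$. Uniqueness of path lifting gives
$$\hat H_{t,a}(a)=\hat\Psi_t(a),\qquad \hat H_{t,a}(Z)=\hat\Psi_t(Z_t)\quad(Z\in\Sigma_a\cap\partial B_a).\tag{4}$$

Let $a$ minimize $\varrho\circ\hat\Psi_{t_1}$ on $K$, and suppose $a\notin K_0$. Apply Lemma 3.2 to $-\log\varrho\circ\hat H_{t_1,a}$. By (4), the minimum is then also attained at an interior point of $K$. But $\hat\Psi_{t_1}$ is open there by (H1), and $\varrho$ has no local minimum. So $a\in K_0$, and $\varrho\circ\hat\Psi_{t_1}\ge\varrho_0$ on $K$. By Lemma 3.2 and (4), also $\varrho\circ\hat H_{t_1,a}\ge\varrho_0$ on every $\Sigma_a$.

By equicontinuity, all the lifts continue beyond $t_1$ for a time independent of $t_1$. Hence they exist on $[0,1]$.

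Finally, (iii) shows that $K$ contains $\{|x|\le1/4,\ \vartheta+C|y|\le b\}$. Since $\vartheta$ is arbitrary, the path $\Psi_t(\xi,\lambda)$ lifts whenever $|x|\le1/4$ and $C|y|<b$. For real $x$ with $|x|\le1/8$, and $c_0$ small, this covers the ball $|\lambda-x|<2c_0b$. By (H1), $\Psi_t(\xi,\cdot)$ maps that ball homeomorphically onto a set containing the ball of radius $c_0b$ about $\Psi_t(\xi,x)$. The proposition follows. $\square$

## 4. Removal of a point behind a wall

Let $M$ be generic and $\mathcal C^{2,\alpha}$, with $n\ge1$, given near $0$ by (1) with $h(0)=0$ and $dh(0)=0$. For a constant $k$, put
$$x=(\operatorname{Re}w,\operatorname{Re}z),\quad\sigma=(\operatorname{Im}w_2,\dots,\operatorname{Im}w_m),\quad q=(x,\sigma),\quad\tau=\operatorname{Im}w_1-k|q|^2 .$$
We use $p=(\tau,q)$ as coordinates on $M$ and on all nearby graphs. A closed set $\Phi$ has a *wall* at $0$ if, in such coordinates, $0\in\Phi$ and $\Phi\subset\{\tau+|q|^2\le0\}$ near $0$.

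**Proposition 4.1.** *Let $\Phi\subset M$ be closed, with a wall at $0$, and let $\Omega=M\setminus\Phi$ be globally minimal. Assume one of the following.*

(a) *There is a $\mathcal C^{2,\alpha}$ vector field $X$ with $X(0)=\partial_\tau$ such that, in some flow box about $0$, the union $\Phi^*$ of the trajectories meeting $\Phi$ satisfies $H^{d-1}(\Phi^*)=0$.*

(b) *$\Phi$ is $(d-2)$-irregular.*

*Then every $f\in L^1_{loc}(M)$ which is CR on $\Omega$ is CR near $0$.*

*Proof.* In case (b), put $X=\partial_\tau$ and $\Phi^*=\Phi$. Let $\phi_t$ be the flow of $X$. We work in a small coordinate ball $U$. Since $H^{d-1}(\Phi\cap U)=0$, the set $\Omega\cap U$ is connected.

*Step one: deformation and discs.* Apply 1.3 to $\Omega\cap U$, keeping $\Phi$, $\Omega$ and $X$ fixed in the coordinates $p$. We may then assume that $f$ is holomorphic in a domain $\omega\supset\Omega\cap U$ of $\mathbb C^N$, provided we show that $f$ is CR on a neighborhood of $0$ independent of the deformation. Indeed, the CR equations pass to the $L^1$ limit.

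Now $M$ is $\mathcal C^{2,\alpha'}$. Fix $0<\beta<\beta'<\alpha'$. Let $\mathcal X\supset\omega$ be the envelope of holomorphy of $\omega$, and let $\hat f$ be the extension of $f$ to $\mathcal X$.

The discs of 1.2 satisfy $|A_{c,p}(\zeta)-p|\le Cc|1-\zeta|$. Along their boundaries, $\operatorname{Im}w_1=\operatorname{Im}w_1(p)+\frac c2|1-\zeta|^2$. Hence, for small $c$ and $|\zeta|=1$,
$$(\tau+|q|^2)(A_{c,p}(\zeta))\ge\tau(p)+\tfrac12|q(p)|^2+\tfrac c4|1-\zeta|^2.\tag{5}$$

Fix a small $c$, then a small $r$ with $r^2<c$. Put $A_p=A_{c,p}$ and $Q=\{|q|<r,\ |\tau|<r^2/2\}$. By (5), $A_p(-1)\in\Omega$ for $p\in Q$. We may arrange that, for $p\in Q$, the boundaries stay in a compact part of $U$, and that each of the following holds up to an error of $1/100$:

- $X=\partial_\tau$ near the boundaries;
- for $|\zeta|=1$, the differential of $p\mapsto A_p(\zeta)\in M$ is the identity, in coordinates;
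- for $|\zeta|\le1$, the derivative $\partial_xA_p(\zeta)$ is the inclusion $\mathbb R^N\subset\mathbb C^N$.

These choices do not depend on the deformation, if it is small.

Call an open set $G\subset Q$ *good* if $A_p(\zeta)$ has a continuous lift $\hat A_p(\zeta)\in\mathcal X$ on
$$\{(p,\zeta)\in G\times\overline\Delta:\ |\zeta|<1\ \text{ or }\ A_p(\zeta)\in\Omega\},$$
which takes its values in $\omega$ when $|\zeta|=1$. The lift is determined by its values at $\zeta=-1$, so any union of good sets is good.

If $\tau(p)>-|q(p)|^2/2$, then by (5) all the discs $A_{c',p}$, $0\le c'\le c$, are attached to $\Omega$. By the classical continuity principle, $Q\cap\{\tau>-|q|^2/2\}$ is good.

**Lemma 4.2.** *Let $p_*=(\tau_*,q_*)\in Q$. If $Q\cap\{\tau>\tau_*\}$ is good, then $p_*$ has a good neighborhood.*

Steps two to four prove this lemma. In them, constants may depend on $\omega$ and $p_*$. Let $\mathbf B\subset\omega$ be a ball about $A_{p_*}(-1)$. Reparametrize all the discs by one automorphism of $\Delta$ fixing $\pm1$, chosen so that
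$$A_{p_*}\bigl(\{|\zeta|\le e^{-1/2}\}\cup[-1,0]\bigr)\subset\mathbf B.\tag{6}$$
This affects neither goodness nor the three estimates above.

*Step two: an isotopy avoiding $\Phi$.* Let $\eta>0$ be small, and let $v_0,v_1\in\mathbb R^{d-1}$ have norm at most $1/100$. For $0\le t\le2\eta$ and $q$ in a fixed small ball about $q_*$, put
$$\gamma_t(\theta,q)=\phi_{-t}\bigl(A_{(\tau_*+\eta,\ q+tv_0+tv_1\sin\theta)}(e^{i\theta})\bigr).$$
In coordinates, the differential of $(t,q)\mapsto\gamma_t(\theta,q)$ is within $1/10$ of the map $(t,q)\mapsto(-t,q)$. We claim that, for almost every small $\eta$, the vectors $v_0,v_1$ can be chosen so that
$$\text{for almost every }q:\qquad\gamma_t(\theta,q)\in\Omega\quad\text{for all }t,\theta.\tag{7}$$

The set $\{(p,\theta):A_p(e^{i\theta})\in\Phi^*\}$ is diffeomorphic to a subset of $\Phi^*\times b\Delta$, so it is $H^d$-null. Its projection to $Q$ is therefore null. By Fubini's theorem, for almost every $\eta$ and then almost every $q$, the curve $\gamma_0(\cdot,q)$ misses $\Phi^*$. In case (a) this gives (7), with $v_0=v_1=0$.

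In case (b) it settles $t=0$. For $t>0$, consider
$$I=\{(\theta,t,q):t>0,\ \phi_{-t}(A_{(\tau_*+\eta,q)}(e^{i\theta}))\in\Phi\}.$$
We need the image of $I$ under $(\theta,t,q)\mapsto q-tv_0-tv_1\sin\theta$ to be null in $\mathbb R^{d-1}$. The set $I$ is diffeomorphic to a subset of $b\Delta\times\Phi$, so it is $(d-1)$-irregular by 1.5. Its two slices $\cos\theta=0$ are $H^{d-1}$-null. Off these slices, $(t,t\sin\theta,q)$ are local coordinates, and in them our map is a linear projection. As $(v_0,v_1)$ varies, its kernel runs through an open set of $2$-planes. By the Besicovitch–Federer theorem, almost every $(v_0,v_1)$ gives (7).

*Step three: lifting the isotopy.* Put $R_t=\gamma_t-\gamma_0$, a map into $\mathbb C^N$. These maps are bounded in $\mathcal C^{2,\beta'}$ and tend uniformly to $0$ with $\eta$. By interpolation, $R_t$ is continuous in $t$ with values in $\mathcal C^{2,\beta}$, and
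$$\sup_{0\le t\le 2\eta}\|R_t\|_{\mathcal C^{2,\beta}}\to0\quad\text{as }\eta\to0.\tag{8}$$
Define
$$\Psi_t(\xi,\lambda,\sigma)=\begin{cases}A^\sharp_{(\tau_*+\eta,\lambda,\sigma)}\bigl((1+t)e^{i\xi}\bigr),&-1\le t\le0,\\[3pt] A^\sharp_{(\tau_*+\eta,\lambda,\sigma)}(e^{i\xi})+R_t^\sharp(\xi,\lambda,\sigma),&0\le t\le2\eta.\end{cases}$$
Here $A$ is extended by 1.6 in the variable $x$ only, and $R_t$ in the variables $(\theta,x)$. For $t\ge0$ and real arguments, $\Psi_t=\gamma_t$.

Write $q_*=(x_*,\sigma_*)$. Fix a small $\varepsilon>0$, and then take $\eta$ much smaller. For $|\sigma-\sigma_*|<\varepsilon$, we apply Proposition 3.1 to
$$(\xi,\lambda)\mapsto\varepsilon^{-1}\Psi_t(\xi,x_*+\varepsilon\lambda,\sigma),$$
with $\mathcal X$ dilated by $\varepsilon^{-1}$ and the time interval reparametrized. We check the hypotheses.

- (H1) follows from the estimate on $\partial_xA$, from 1.6 and from (8).
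- For (H2), replace $A^\sharp$ by the second order Taylor polynomial of $A$ in $x$; its coefficients are holomorphic in $\xi$. Replace $R_t^\sharp$ by the Taylor polynomial of $R_t$ in $(\theta,x)$. Take both at the real point corresponding to $\operatorname{Re}a$, and add a constant to get equality at $a$. By (2), the error is at most
$$C\bigl(\varepsilon^{1+\beta}+\varepsilon^{-1}\sup_t\|R_t\|_{\mathcal C^{2,\beta}}\bigr)b_a^{2+\beta}\le\delta b_a^{2+\beta}.$$
The resulting maps are continuous in $(t,a,Z)$ up to $b_a=0$, which gives equicontinuity.
- (H3) follows from (6).
- (H4) holds for almost every $\sigma$. Indeed, let $q$ satisfy (7). On $[-1,0]$ the path $\Psi_t(\theta,q)$ is lifted by $\hat A$, because $Q\cap\{\tau>\tau_*\}$ is good. This lift starts in $\mathbf B$ by (6), and ends in $\omega$. For $t\ge0$ the path stays in $\omega$.

Consequently the path $\Psi_t(\xi,q)$ has a lift with
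$$\varrho\bigl(\hat\Psi_t(\xi,q)\bigr)\ge c_0\varepsilon b\qquad(0<b\le1,\ |q-q_*|<\varepsilon/8).\tag{9}$$
We obtain this first for almost every $\sigma$, and then for all $\sigma$ by taking nearby lifts. The lift is continuous in $(t,\xi,q)$, and lies in $\mathbf B$ for $b\ge1/2$. It has the following further property.

$(*)$ *If $t\ge0$ and $\gamma_t(\theta,q)\in\Omega$, then $\hat\Psi$ takes its values in $\omega$ at all nearby points with $t\ge 0$ and $b>0$.*

To see this, take a small box about the given point which $\Psi$ maps into $\omega$. On its connected part $b>0$ we have two continuous lifts, namely $\hat\Psi$ and the lift in $\omega$. It suffices that they agree at one point. Choose $q'$ near $q$ satisfying (7). The path at $(\theta,q')$ lifts, and its lift lies in $\omega$ for $t\ge0$. By 1.1, the same holds at $(\theta+ib,q')$ for small $b>0$. This proves $(*)$.

*Step four: return to analytic discs.* Let $|p-p_*|<\eta/10$. In coordinates, $A_p(e^{i\theta})-\gamma_0(\theta,q_*)$ is within $\eta/8$ of $(-\eta,0)$. By the estimate on the differential of $\gamma$ and the contraction principle, the equation
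$$\gamma_t(\theta,q)=A_p(e^{i\theta})$$
has a unique solution $(t,q)$ within distance $\eta$ of $(\eta,q_*)$. This solution is continuous in $(p,\theta)$.

With this $(t,q)$, the function $b\mapsto A_p(e^{i\xi})-\Psi_t(\xi,q)$ vanishes at $b=0$. By (8), its Lipschitz constant tends uniformly to $0$ with $\eta$. So, for $\eta$ small,
$$|A_p(e^{i\xi})-\Psi_t(\xi,q)|<c_0\varepsilon b,\qquad0<b\le1.$$
By (9), $A_p(e^{i\xi})$ has a nearby lift, continuous in $(p,\xi)$. It lies in $\mathbf B$ for $b\ge1/2$, so by (6) it extends over all of $\Delta$. By $(*)$, it lies in $\omega$ near every boundary point mapped into $\Omega$. Thus $\{|p-p_*|<\eta/10\}$ is good, and Lemma 4.2 is proved.

*Step five: $L^1$ boundary values.* Let $G$ be the largest good set. Then $Q\setminus G$ is closed in $Q$ and lies in $\{\tau\le-|q|^2/2\}$. If it were nonempty, $\tau$ would therefore attain a maximum on it, which contradicts Lemma 4.2. So $Q$ is good.

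For $s<1$, put $f_s(p,\zeta)=\hat f(\hat A_p(s\zeta))$ on $Q\times b\Delta$. For almost every $p$, the disc $A_p$ is attached to $\Omega$. For such $p$, the function $\hat f\circ\hat A_p$ is holomorphic in $\Delta$ and continuous on $\overline\Delta$, with boundary values $f\circ A_p$. By subharmonicity,
$$\int_{b\Delta}|f_s(p,\cdot)|\le\int_{b\Delta}|f\circ A_p|,$$
and the right side is integrable in $p$. By dominated convergence, $f_s\to f\circ A$ in $L^1(Q\times b\Delta)$ as $s\to1$. Along a subsequence, the convergence holds in $L^1(Q)$ for almost every $\zeta$.

Fix such a $\zeta$. Pull back the closed form $\hat f\,dw_1\wedge\dots\wedge dz_n$ by $p\mapsto\hat A_p(s\zeta)$, and let $s\to1$. The pullbacks converge in $L^1(Q)$, so their limit is closed. This says that $f$ is CR on the open set $\{A_p(\zeta):p\in Q\}$. Letting $\zeta\to1$, we find that $f$ is CR on $Q$. Since $Q$ does not depend on the deformation, Proposition 4.1 is proved. $\square$

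## 5. Proofs of Theorems 1 and 2

Let $f\in L^1_{loc}(M)$ be CR off $E$. Let $E'\subset E$ be the smallest closed set off which $f$ is CR. We assume $E'\ne\emptyset$ and seek a contradiction.

**Lemma 5.1.** *Let $M$ be globally minimal, let $\Omega$ be an open orbit of $M\setminus E'$, and put $\Phi=M\setminus\Omega$. Then $\Phi$ has a wall at some point $0$ of $E'$. If $X$ is a $\mathcal C^1$ section of $T^cM$ with $X(0)=\partial_\tau$, then, in a suitable flow box, every trajectory which meets $\Phi$ meets $E'$.*

*Proof.* The set $\Phi$ is closed, nonempty and proper, so it is not a union of orbits of $M$. By Bony's theorem, some sphere touches $\Phi$ from outside at a point $0$ and is not tangent to $T^c_0M$ there.

Choose linear holomorphic coordinates as in (1) in which the tangent plane of the sphere is $\{\operatorname{Im}w_1=0\}\cap T_0M$. Then $\Phi\subset\{\operatorname{Im}w_1\le C|q|^2\}$ near $0$, after changing the sign of $w_1$ if necessary. This is a wall with $k=C+1$.

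Choose the flow box so that all its trajectories reach $\{\tau>0\}\subset\Omega$. A trajectory which misses $E'$ lies in one orbit of $M\setminus E'$, hence in $\Omega$. Finally, the trajectory from $0$ enters $\Omega$ at once. Since $0\notin\Omega$, we must have $0\in E'$. $\square$

*Proof of Theorem 2.* Let $\Omega$ be the orbit of $M\setminus E'$ which contains $M\setminus E$. It is open, and $\Phi=M\setminus\Omega\subset E$ is $(d-2)$-irregular. By Lemma 5.1 and Proposition 4.1(b), $f$ is CR near a point of $E'$. This is a contradiction. $\square$

*Proof of Theorem 1.* The statement is local. We prove it, by induction on $n$, for every generic $\mathcal C^{2,\alpha}$ manifold such that $T^cM$ has a frame consisting of $\mathcal C^{2,\alpha}$ maps $M\to\mathbb C^N$. Locally, every $\mathcal C^{3,\alpha}$ manifold is of this kind. The flows of such a frame are $\mathcal C^{2,\alpha}$. For $n=0$, the statement is the theorem on holomorphic functions quoted at the start [Sh].

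Let $n\ge1$, and let $e$ be the largest dimension of an orbit of $M$ which meets $E'$.

*First case: $e=d$.* Replace $M$ by an open orbit meeting $E'$. By 1.4, some composition of flows has rank $d$ in the time variables. This remains true when its starting point moves slightly. The starting points whose broken trajectory meets $E'$ form a Lipschitz image of a subset of $E'\times\mathbb R$, and hence a null set. Any other starting point has an open orbit $\Omega$ in $M\setminus E'$.

Apply Lemma 5.1, taking for $X$ a constant linear combination of the frame. Then $\Phi^*$ is a Lipschitz image of a subset of $E'\times\mathbb R$, so $H^{d-1}(\Phi^*)=0$. By Proposition 4.1(a), $f$ is CR near a point of $E'$, a contradiction.

*Second case: $e<d$.* We use the cutoff argument of [MP1, Theorem 1.1]. Let $p\in E'$ have an orbit of dimension $e$, and take the coordinates $(s,t)$ of 1.4 at $p$. In this chart, the union of the orbits of dimension at most $e$ is $\{t\in\mathcal T\}$, for a closed set $\mathcal T$. It contains the part of $E'$ lying in the chart, and $T^cM$ is tangent to its plaques.

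Write a CR vector field as $L=L'+L''$, where $L'$ differentiates in $s$ and $L''$ in $t$. The coefficients of $L''$ are $\mathcal C^1$ and vanish on $\{t\in\mathcal T\}$. So they are $O(\operatorname{dist}(t,\mathcal T))$, and their gradients vanish almost everywhere on that set.

Let $\chi_l=\min\bigl(1,(2-l\operatorname{dist}(t,\mathcal T))_+\bigr)$. The functions $L\chi_l$ are uniformly bounded and tend to $0$ pointwise. Since $f$ is CR off $\{t\in\mathcal T\}$, every test function $\varphi$ satisfies
$$\langle Lf,\varphi\rangle=\lim_{l\to\infty}\langle Lf,\chi_l\varphi\rangle=\int_{\mathcal T}\langle L'f(\cdot,t),\varphi(\cdot,t)\rangle\,dt.\tag{10}$$

Apply (10) to a countable dense family of products $\varphi_1(s)\varphi_2(t)$ supported off $E'$. It follows that, for almost every $t\in\mathcal T$, the function $f(\cdot,t)$ is locally integrable and is CR off the slice $E'_t$. By 1.5, $H^{e-2}(E'_t)=0$ for almost every $t$.

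A complex linear projection identifies each of these plaques, locally, with a generic $\mathcal C^{2,\alpha}$ submanifold of $\mathbb C^{e-m}$. This submanifold has codimension $e-2m<n$, and the frame restricts to a $\mathcal C^{2,\alpha}$ frame on it. By induction, $f(\cdot,t)$ is CR for almost every $t\in\mathcal T$. By (10), $f$ is CR near $p$, a contradiction. $\square$

## 6. Hypoanalytic structures

**Corollary 6.1.** *Let $M$ be a $d$-dimensional manifold with a hypoanalytic structure of class $\mathcal C^{3,\alpha}$, whose bundle of vector fields has rank $m\ge1$. Let $E\subset M$ be closed, with $H^{d-2}(E)=0$. Then every $f\in L^1_{loc}(M)$ which is a solution on $M\setminus E$ is a solution on $M$.*

*Proof.* By [MP1, Proposition 6.2], each point has a neighborhood $U$ with the following property. For some $k\ge 0$ and some open cube $J\subset\mathbb R^k$, the product $U\times J$ embeds as a generic manifold of CR dimension $m$, and solutions on $U$ correspond to CR functions independent of the second factor. Since $H^{d+k-2}(E\times J)=0$, Theorem 1 applies. $\square$
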